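# Extensions of lifted quantum lines and Hopf algebras of order 24

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the non-semisimple Hopf algebras of dimension 24 over an algebraically closed field of characteristic zero. No hypothesis is made on the coradical: the lifting method is applied to the largest pointed Hopf subalgebras of a Hopf algebra and of its dual. Apart from liftings of quantum lines and planes and their duals, there are exactly two Hopf algebras, dual to each other. They begin a family of dimension $8n$, $n>1$ odd, in which neither the Hopf algebra nor its dual has a Hopf subalgebra as coradical. It follows that 32 is the smallest dimension in which there are infinitely many Hopf algebras.

## §0. Introduction

Throughout, $k$ is algebraically closed of characteristic 0, and Hopf algebras are finite dimensional. Suppose that the coradical $H$ of a Hopf algebra $A$ is a Hopf subalgebra. The method of Andruskiewitsch and Schneider [AS] writes $\operatorname{gr}A\simeq R\#H$, determines the braided Hopf algebra $R$, called the *diagram*, and lifts its relations to $A$. They used it to classify the pointed Hopf algebras of order $p^3$.

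We use this method for a classification in which the coradical is unrestricted. The non-semisimple Hopf algebras are known in every order below 32 except 24. The last cases settled were 16 [GV], 18 [HN], 20 and 28 [CN], 30 [Fu] and 27 [BG1]; see the survey [BG2]. More recently, order $pq$ was settled in [ZLY]. Beattie and García [BG2] studied the orders $8p$. They treated the case where the coradical is a Hopf subalgebra and restricted the number of group-likes in the remaining case. To our knowledge, order 24 has stayed open since then.

Consider the following Hopf algebras.

**(a)** Let $H$ be a semisimple Hopf algebra, and let $g\in G(H)$, $\chi\in G(H^*)$ satisfy
$$\chi(g)=-1,\qquad h_{(1)}\chi(h_{(2)})\,g=g\,\chi(h_{(1)})h_{(2)}\quad(h\in H).\tag{0.1}$$
Let $\mu\in\{0,1\}$, where $\mu=1$ is allowed only if $g^2\ne1$ and $\chi^2=\varepsilon$. Then $\mathcal A(H,g,\chi,\mu)$ is generated by $H$ and $x$, with
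$$hx=\chi(h_{(1)})xh_{(2)},\qquad x^2=\mu(1-g^2),\qquad \Delta(x)=x\otimes1+g\otimes x.$$
Its order is $2\dim H$. The possible $H$ of order 12 are listed in [F].

**(b)** Let $\Gamma$ be cyclic of order 2 or 6. Let $g_1,g_2\in\Gamma$ and $\chi_1,\chi_2\in\widehat\Gamma$ satisfy $\chi_j(g_j)=-1$ and $\chi_1(g_2)\chi_2(g_1)=1$. Adjoin to $k\Gamma$ elements $x_1,x_2$ with $\Delta(x_j)=x_j\otimes1+g_j\otimes x_j$ and
$$hx_j=\chi_j(h)x_jh\ \ (h\in\Gamma),\qquad x_j^2=\mu_j(1-g_j^2),\qquad x_2x_1-\chi_1(g_2)x_1x_2=\lambda(1-g_1g_2).$$
The $\mu_j$ are restricted as in (a), and $\lambda\in k$ is zero unless $g_1g_2\neq1$ and $\chi_1\chi_2=\varepsilon$. These liftings of quantum planes have order $4|\Gamma|$ [AS, §5].

**(c)** Let $n>1$ be odd and let $i^2=-1$. The algebra $\mathbf e(n)$ has generators $b,\psi,y,u$ and relations
$$b^n=\psi^2=1,\quad b\psi=\psi b,\quad by=yb,\quad \psi y=-y\psi,\quad y^2=\frac{1-b^2}{1+b^2},\tag{0.2}$$
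$$ub=b^{-1}u,\quad u\psi=\psi u,\quad uy=iyu,\quad u^2=\psi\,\frac{b+b^{-1}}2.\tag{0.3}$$
Here $1+b^2$ is invertible because $n$ is odd. The elements $b,\psi$ are group-like and, with $\xi=(1+b^2)y$,
$$\Delta(\xi)=\xi\otimes1+\psi b^2\otimes\xi,\qquad\Delta(u)=u\otimes u+y\psi u\otimes yu.$$

Our main result is the following.

**Theorem 0.1.** *Let $A$ be a non-semisimple Hopf algebra of order 24. Then $A$ or $A^*$ is of type* (a) *with $\dim H=12$, of type* (b) *with $|\Gamma|=6$, or isomorphic to $\mathbf e(3)$.*

The third alternative cannot be omitted:

**Theorem 0.2.** *For each odd $n>1$, $\mathbf e(n)$ is a Hopf algebra of order $8n$. It has $2n$ group-like elements and its dual has 4. In neither of the two is the coradical a Hopf subalgebra.*

Kaplansky's conjecture that there are finitely many Hopf algebras of each order fails in order $p^4$ [AS] and in order 32 [G]. Theorem 0.1 locates its first failure.

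**Corollary 0.3.** *The smallest order with infinitely many isomorphism classes of Hopf algebras is 32. Below this order, $\mathbf e(3)$ and $\mathbf e(3)^*$ are the only Hopf algebras $A$ for which neither the coradical of $A$ nor that of $A^*$ is a Hopf subalgebra.*

**Corollary 0.4.** *The Hopf algebra $\mathbf e(3)$ cannot be obtained from one of type* (a) *or* (b) *by any sequence of duals, Drinfeld twists and cocycle deformations.*

Theorem 0.2 is proved in Section 1. Section 2 applies the lifting method. Its content is essentially known [AS, CDMM, BG2], and we give proofs in the form needed here. Section 3 shows that in order 24 the largest pointed Hopf subalgebra is a direct summand as a coalgebra. The counting of projective modules used there comes from work on order $pq$, notably [EG]. Section 4 characterizes $\mathbf e(n)$, and Section 5 proves Theorem 0.1 and its corollaries.

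The subalgebra (0.2) is one of Radford's examples [R]. For $n=1$ the formulas in (c) give the known non-pointed, non-semisimple Hopf algebra of order 8. We know of no earlier appearance of $\mathbf e(n)$ for $n>1$. We do not revisit the semisimple Hopf algebras of order 24, for which see [IK, N].

*Conventions.* Modules are finite dimensional. We write $\mathbf 1$ for the trivial module, $P(X)$ for the projective cover of a simple module $X$, and $[M:X]$ for a composition multiplicity. We put $P=P(\mathbf 1)$ and $p(X)=\dim P(X)$. We say that $A$ has the *Chevalley property* if $\operatorname{rad}A$ is a Hopf ideal. Equivalently, tensor products of simple modules are semisimple, or the coradical of $A^*$ is a Hopf subalgebra.

We use three standard facts.

**(F1)** [NZ] A Hopf algebra is free over each Hopf subalgebra, so projective modules restrict to projective modules. A subcoalgebra stable under multiplication by a group of group-likes is free over that group. In particular, the stabilizer in $G(A^*)$ of a simple $A$-module of dimension $d$ has order dividing $d^2$.

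**(F2)** [AS, Lemma 3.1] If $\Delta(z)=z\otimes1+g\otimes z$ with $g$ group-like and $gz=zg$, then $z\in k(1-g)$. In particular $\operatorname{Ext}^1(\mathbf 1,\mathbf 1)=0$.

**(F3)** [EGNO, §§6.1, 6.4] Projective and injective modules coincide and form a tensor ideal. The socle $D$ of $P$ is one-dimensional. The socle of $P(X)$ is the tensor product of $D$ with a twist of $X$ by an even power of the antipode.

## §1. The Hopf algebras of the list

**1.1.** By (0.1), the Ore extension of $H$ defined by $hx=\chi(h_{(1)})xh_{(2)}$ carries the comultiplication in (a). If $\chi^2=\varepsilon$, then $g^2$ is central in it. Thus $x^2-\mu(1-g^2)$ is normal and skew-primitive, and the quotient is the Hopf algebra $H\oplus xH$; compare [CDMM].

If $\mu=0$, the radical is the Hopf ideal $(x)$. If $\mu=1$, then $P$ has dimension 2 and its socle $\chi$ has order 2.

**1.2.** Type (b) contains finitely many isomorphism classes. If $\mu_1\mu_2=0$, we can rescale a generator to make $\lambda\in\{0,1\}$. If $\mu_1=\mu_2=1$ and $\lambda\neq0$, then $g_1,g_2$ have order 6 and $g_1g_2\ne1$. Hence $g_1=g_2$ and $\chi_1=\chi_2$. The relations then read $v^2=f(v)(1-g_1^2)$ for a quadratic form $f$ on $kx_1+kx_2$, and only the rank of $f$ matters.

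Each non-zero parameter multiplies $1-z$ for a central group-like $z$. Such a $z$ acts trivially on the module induced from the trivial $k\Gamma$-module. That module is therefore a graded quantum plane with simple top, so $\dim P=4$.

**1.3.** Let $\mathbf r(n)$ be the algebra with generators $b,\psi,y$ and relations (0.2). Since $\xi^2=1-b^4$, it is the Hopf algebra $\mathcal A(k\mathbb Z/(2n),g,\chi,1)$, where
$$g=\psi b^2,\qquad \chi(\psi)=-1,\qquad \chi(b)=1.$$
Its order is $4n$. The elements $t=y^2$ and $c=(b+b^{-1})/2$ are central, and $c$, $1+t$, $1-t$ are invertible.

There is an algebra automorphism $\sigma$ of $\mathbf r(n)$ with
$$\sigma(b)=b^{-1},\qquad\sigma(\psi)=\psi,\qquad\sigma(y)=iy.$$
In $\mathbf r(n)\otimes\mathbf r(n)$ put
$$y_1=y\otimes1,\qquad y_2=\psi\otimes y,\qquad t_j=y_j^2,\qquad J=1+y_1y_2.$$
Note that $y_1y_2=-y_2y_1$.

**Lemma 1.1.** *The element $J$ is invertible, and*
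$$\Delta(y)J=y_1+y_2,\tag{1.1}$$
$$J\,(\sigma\otimes\sigma)\Delta(h)=\Delta(\sigma h)\,J\qquad(h\in\mathbf r(n)),\tag{1.2}$$
$$J\,(\sigma\otimes\sigma)(J)=1+t_1t_2=\Delta(c)(c\otimes c)^{-1}.\tag{1.3}$$

*Proof.* Put $\beta_1=b^2\otimes1$ and $\beta_2=1\otimes b^2$. Then
$$1+t_j=\frac2{1+\beta_j},\qquad 1-t_j=\frac{2\beta_j}{1+\beta_j},\qquad 1+t_1t_2=\frac{2(1+\beta_1\beta_2)}{(1+\beta_1)(1+\beta_2)}.$$
Since $(\sigma\otimes\sigma)(J)=1-y_1y_2$ and $(y_1y_2)^2=-t_1t_2$, we obtain (1.3), and with it the invertibility of $J$.

The formula for $\Delta(\xi)$ becomes
$$(1+t_1t_2)\Delta(y)=(1+t_2)y_1+(1-t_1)y_2.$$
Expanding the products gives
$$\big((1+t_2)y_1+(1-t_1)y_2\big)J=(1+t_1t_2)(y_1+y_2)=J\big((1-t_2)y_1+(1+t_1)y_2\big).$$
The first equality is (1.1). As $\sigma(t)=-t$, the two together give (1.2) for $h=y$. For $h=b,\psi$, it holds because $J$ commutes with $b\otimes b$ and $\psi\otimes\psi$. ∎

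*Proof of Theorem 0.2.* The automorphism $\sigma^2$ is conjugation by the unit $\psi c$, and $\sigma$ fixes this unit. Hence
$$\mathbf e(n)=\mathbf r(n)\oplus\mathbf r(n)u$$
is a crossed product, of dimension $8n$. By (1.2) and (1.3), the assignment $\Delta(u)=J(u\otimes u)$ extends $\Delta$ to an algebra map. Likewise $\varepsilon(u)=1$ extends the counit.

Put $v=yu$. By (1.1),
$$\Delta(u)=u\otimes u+v\psi\otimes v,\qquad\Delta(v)=v\otimes u+\psi u\otimes v.$$
It follows that the matrix
$$e=\begin{pmatrix}u&v\psi\\ v&\psi u\end{pmatrix}=\begin{pmatrix}1&y\psi\\ y&\psi\end{pmatrix}u$$
satisfies $\Delta(e_{rs})=\sum_je_{rj}\otimes e_{js}$ and $\varepsilon(e_{rs})=\delta_{rs}$. So $\mathbf e(n)$ is a bialgebra.

The entries of $e$ span a simple subcoalgebra $C$, and $\mathbf r(n)u=\bigoplus_{j=0}^{n-1}b^jC$. The coradical is thus $k\langle g\rangle\oplus\mathbf r(n)u$. The first factor of $e$ has the invertible Schur complement $(1-t)\psi$, so every matrix $b^je$ is invertible. The identity is therefore convolution invertible on the coradical, and the antipode exists by [M, 5.2.10].

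We now decompose the algebra by the eigenvalues of $b$. The factor where $b=1$ has dimension 8, radical $(y)$ and four characters. For $b=\zeta\neq1$, the corresponding factor of $\mathbf r(n)$ is $M_2(k)$. As $u$ exchanges the factors for $\zeta$ and $\zeta^{-1}$, each such pair gives a factor $M_4(k)$ of $\mathbf e(n)$.

Hence the coradicals of $\mathbf e(n)$ and of its dual have dimensions $6n$ and $8n-4$. Neither divides $8n$, and (F1) finishes the proof. ∎

## §2. Hopf algebras whose coradical is a Hopf subalgebra

**Proposition 2.1.** *Let $A$ be a non-semisimple Hopf algebra of order dividing 24, whose coradical $H$ is a Hopf subalgebra. Then $A$ is of type* (a) *or* (b).

*Proof.* Let $R$ be the diagram and $r=\dim R>1$. We first determine $R$ and then lift.

*The diagram.* We claim that $r\le4$. This is clear if $\dim H\geq6$. Otherwise $H$ is the group algebra of an abelian $\ell$-group, for a prime $\ell$, and the group is non-trivial by (F2). Over an abelian group, $R$ is a Nichols algebra [An], and its dimension is a product of orders of character values [Kh]. So $r$ is a power of $\ell$. This forces $\ell=2$ and $r\le4$.

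The algebra $R$ is local and Frobenius, so its top degree has dimension one. Hence $\dim R(1)\le2$.

Suppose that $\dim R(1)=2$. Then $r=4$, $\dim R(2)\le1$, and $\dim H$ divides 6. A Hopf algebra of such an order is the group algebra of a cyclic group, or $kS_3$, or $(kS_3)^*$.

In the last two cases, $R(1)$ corresponds to a Yetter–Drinfeld module over $S_3$. Having dimension 2, it is supported on the subgroup of order 3. It therefore has a basis $v_1,v_2$ such that the braiding multiplies $v_j\otimes v_j$ by some $q_j$ with $q_j^3=1$. The $(1,1)$-component of $\Delta(v_j^2)$ is $(1+q_j)v_j\otimes v_j$. So $v_1^2,v_2^2$ are linearly independent, a contradiction.

Thus $H$ is the group algebra of a cyclic group. By [AS, 3.1, 3.3, 3.5], $R$ is a quantum plane with $\chi_j(g_j)=-1$. By the Lifting Theorem [AS, 5.5], $A$ is of type (b).

Suppose now that $\dim R(1)=1$. By [AS, Theorem 3.2], $R=k[\bar x]/(\bar x^r)$. Here $H$ coacts on $\bar x$ by a group-like $g$ and acts by a character $\chi$, and $r$ is the order of $\chi(g)$. So $r$ divides $\dim H$, whence $r^2$ divides 24 and $r=2$. The Yetter–Drinfeld condition gives (0.1).

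*The lifting.* Choose $x\in A$ lifting $\bar x$. Then
$$\Delta(x)-x\otimes1-g\otimes x\in H\otimes H.$$
The adjoint action and $\Delta$ make $(H+kx)/k$ a Yetter–Drinfeld module over $H$, which extends $k\bar x$ by $H/k$. The extension splits because the double of $H$ is semisimple. Choosing $x$ accordingly, with $\varepsilon(x)=0$, we obtain
$$\Delta(x)=x\otimes1+g\otimes x,\qquad hx=\chi(h_{(1)})xh_{(2)}.$$
Now $x^2$ is skew-primitive and commutes with $g^2$. By (F2), $x^2=\mu(1-g^2)$, and we rescale so that $\mu\in\{0,1\}$.

It remains to see that $\eta=\chi^2$ is trivial when $\mu=1$ and $g^2\ne1$. From $hx^2=\eta(h_{(1)})x^2h_{(2)}$ and (0.1) we get
$$h-\eta(h_{(1)})h_{(2)}=\big(h-h_{(1)}\eta(h_{(2)})\big)g^2.$$
In a simple subcoalgebra $C$ of $H$, take a matrix basis with $\eta(e_{rs})=\eta_r\delta_{rs}$. The $\eta_r$ are roots of unity, and
$$(1-\eta_r)e_{rs}=(1-\eta_s)e_{rs}g^2.$$
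If one $\eta_r$ differs from 1, then all do. In that case $Cg^2=C$, and right multiplication by $g^2$ on $C$ has trace
$$\sum_r(1-\eta_r)\cdot\sum_s(1-\eta_s)^{-1}.$$
Viewed as complex numbers, both factors have positive real part. But the trace is zero by (F1). Hence $\eta=\varepsilon$. ∎

## §3. The projective cover of the trivial module

Let $A$ be any non-semisimple Hopf algebra of order 24, and let $\Gamma=G(A^*)$ be its group of one-dimensional modules. Decomposing the regular module gives
$$24=|\Gamma|\,p(\mathbf 1)+\sum_{\dim X>1}p(X)\dim X,\tag{3.1}$$
where $X$ runs over simple modules. A projective $X$ of dimension $d$ contributes $d^2$. A non-projective one contributes at least $2d^2$, by (F3).

**Proposition 3.1.** *All composition factors of $P$ are one-dimensional.*

*Proof.* For $X$ simple, put
$$m(X)=[P(X):\mathbf 1]=\dim\operatorname{Hom}(P,P(X))=[P:\operatorname{soc}P(X)].$$
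Suppose that the statement fails. Then $m(V)\geq1$ for some simple $V$ of dimension $d>1$. Hence $p(V)\geq2d+1$ and $p(\mathbf 1)\geq d+2$. By (3.1), $d=2$. Moreover, there is at most one other non-projective simple module of dimension greater than one, and it has dimension 2.

We shall use the following observation.

(∗) *If $\Gamma$ is trivial and $P$ has only one non-trivial composition factor, counted with multiplicity, then $p(\mathbf 1)=4$.*

Indeed, by (F2) the module $\operatorname{rad}P/\operatorname{soc}P$ has no trivial submodule or quotient. Its top and socle are then the same composition factor, so it is simple.

*Step 1: there is no second non-projective simple module $W$ of dimension 2.* Otherwise $|\Gamma|p(\mathbf 1)\le6$, so $\Gamma$ is trivial and there is no room for further simple modules. Thus
$$p(\mathbf 1)+2p(V)+2p(W)=24,\qquad p(\mathbf 1)\in\{4,6\}.$$
The number of two-dimensional factors of $P$ is $m(V)+m(W)$, which has the parity of $p(V)+p(W)$. If $p(\mathbf 1)=4$, this number equals 1, while $p(V)+p(W)=10$. If $p(\mathbf 1)=6$, it is odd and at most 2, contrary to (∗).

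It follows that $V$ is self-dual and fixed by $\Gamma$ on both sides. So $|\Gamma|$ divides 4 and $p(V)\ge4+|\Gamma|$. By (3.1), $|\Gamma|\le2$.

*Step 2: there is no projective simple module $Q$.* By (3.1), such a module would have dimension 2 or 3.

Let $\Gamma$ be trivial. If $\dim Q=3$, then $p(V)=5$. So $m(V)=1$, and $p(\mathbf 1)=4$ by (∗). These terms add up to 23 in (3.1), which is impossible.

If $\dim Q=2$, then $P$ is a summand of $Q^*\otimes Q$. So $p(\mathbf 1)=4$, $m(V)=1$ and $p(V)$ is odd. The right side of (3.1) is then 2 modulo 4.

Let $\Gamma=\{\mathbf 1,\gamma\}$. Then (3.1) forces $p(\mathbf 1)=4$, with $Q$ unique and of dimension 2. Thus $Q\otimes\gamma\simeq Q$, and the four-dimensional module $Q^*\otimes Q$ contains $P\oplus P(\gamma)$. This is impossible.

The simple modules are therefore $V$ and the elements of $\Gamma$. We examine $\operatorname{End}_k(V)=V\otimes V^*$. The spaces of maps between this module and any element of $\Gamma$, in either direction, are one-dimensional.

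*Step 3: $\Gamma$ is not trivial.* Suppose that it is. The factors of $\operatorname{End}_k(V)$ are not all trivial, by (F2), so they are $\mathbf 1,\mathbf 1,V$.

Choose $\phi\in GL(V)$ such that $S^2(h)=\phi h\phi^{-1}$ on $V$. The trivial submodule of $\operatorname{End}_k(V)$ is $k\,\mathrm{id}$, and the trivial quotient is given by $f\mapsto\operatorname{tr}(\phi f)$. If $\operatorname{tr}\phi\neq0$, then $\mathbf 1$ splits off. Its complement has factors $\mathbf 1,V$, so it has a further trivial submodule or quotient, which is impossible.

Hence $\operatorname{tr}\phi=0$. Conjugation by $\phi$ then implements $S^2$ on $\operatorname{End}_k(V)$ and has eigenvalues $1,1,-1,-1$. It is the identity on the trivial submodule and on the trivial quotient. So it acts by $-1$ on the middle factor $V$. Thus $S^2(h)=h$ on $V$, and $\phi$ is a scalar. This contradicts $\operatorname{tr}\phi=0$.

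*Step 4: the case $\Gamma=\{\mathbf 1,\gamma\}$.* Here $\mathbf 1$ and $\gamma$ have the same multiplicity in $V\otimes V$. If it is one, both split off and $V\otimes V\simeq\mathbf 1\oplus\gamma\oplus V$. The coradical of $A^*$ is then a non-pointed Hopf subalgebra of order 6, contrary to Proposition 2.1.

So $V\otimes V$ has factors $\mathbf 1,\mathbf 1,\gamma,\gamma$, and it is not semisimple. Let $L$ be the Hopf subalgebra of $A^*$ generated by the coradical. Even tensor powers of $V$ have all their factors in $\Gamma$, while odd powers have only the factor $V$. Their matrix coefficients give a grading $L=L_{\rm ev}\oplus L_{\rm odd}$ by subcoalgebras. It comes from a central group-like of order 2 in $L^*$, so the summands have equal dimension by (F1).

Now $L_{\rm ev}$ is pointed and non-semisimple, with two group-likes. By Proposition 2.1 its order is 4 or 8. As $\dim L$ divides 24, we get $\dim L=8$.

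We apply the extension of the lifting method due to Andruskiewitsch and Cuadra [AC, §1]. The wedge powers of $L$ form a Hopf filtration of $A^*$. Its graded Hopf algebra is $R\#L$, with $R$ a connected graded braided Hopf algebra.

Here $\dim R=3$, so $R(1)=k\bar x$. Let $g\in G(L)$ be the degree of $\bar x$. Since $g^2=1$, (F2) gives $g\bar x=-\bar xg$ and then $\bar x^2=0$. Therefore $L\oplus\bar xL$ is a Hopf subalgebra of order 16, contradicting (F1). ∎

Let $K\subseteq A^*$ be the span of the matrix coefficients of all modules with only one-dimensional composition factors. It is the largest pointed Hopf subalgebra of $A^*$. By Proposition 3.1, twisting by $\Gamma$ and duality, there are no extensions between elements of $\Gamma$ and other simple modules. We conclude:

**Corollary 3.2.** *The algebra $K^*$ is the direct factor of $A$ formed by the blocks containing a one-dimensional module. The Hopf algebra $K$ is non-semisimple, of order $|\Gamma|\,p(\mathbf 1)$.*

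## §4. Extensions of Radford's Hopf algebras

**Proposition 4.1.** *Let $n>1$ be odd, and let $E$ be a Hopf algebra containing $\mathbf r(n)$. Suppose that*
$$E=\mathbf r(n)\oplus E_1,\qquad E_1=\bigoplus_{j=0}^{n-1}b^jC,$$
*where the first decomposition is a $\mathbb Z/(2)$-grading of algebras, and $C$ is a simple subcoalgebra of dimension 4 with $\psi C=C$. Then $E\simeq\mathbf e(n)$.*

*Proof.* Let $e$ be a matrix basis of $C$, viewed as a $2\times2$ matrix, and recall that $g=\psi b^2$. The multiplicative matrix
$$\begin{pmatrix}e&0\\ \xi e&ge\end{pmatrix}$$
has entries in the cosemisimple coalgebra $E_1$, so its comodule splits. Using also $\psi C=C$, we find scalar matrices $T$ and $U$ such that
$$\xi e=Te-geT,\qquad\psi e=UeU^{-1}.$$
Since $\psi^2=1$, we may rescale $U$ so that $U^2=-1$.

The relation $\xi^2=1-g^2$ gives
$$T^2e-e=g^2(eT^2-e).$$
As $g^2C\ne C$, it follows that $T^2=1$. The component in $C$ of $(\psi\xi+\xi\psi)e=0$ gives $TU+UT=0$. After a change of basis,
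$$T=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad U=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Put $u=e_{11}$. The formulas above give
$$e_{22}=\psi u,\qquad e_{21}=yu,\qquad e_{12}=y\psi u.$$
Thus $E_1=\mathbf r(n)u$ and $\Delta(u)=J(u\otimes u)$. The antipode axiom for $u$ exhibits a left inverse of $u$, so $u$ is invertible.

Conjugation by $u$ is an automorphism $\sigma'$ of the algebra $\mathbf r(n)$, and it satisfies (1.2). Hence $\sigma^{-1}\sigma'$ is a Hopf algebra automorphism. Such an automorphism fixes $g$, the only group-like $h$ for which there is a non-trivial $(h,1)$-skew-primitive. The relations $g\xi=-\xi g$ and $\xi^2=1-g^2$ then show that it sends $\xi$ to $\pm\xi$. Replacing $u$ by $\psi u$ changes this sign and preserves the formula for $\Delta(u)$. So we may assume $\sigma'=\sigma$.

By (1.3), $u^2(\psi c)^{-1}$ is a group-like element of $\mathbf r(n)$. It is central there, since $u^2$ and $\psi c$ both implement $\sigma^2$. Thus it is a power of $b$. It also commutes with $u$, which inverts $b$, so it equals 1.

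All the relations of $\mathbf e(n)$ now hold in $E$, and the dimensions agree. ∎

## §5. Hopf algebras of order 24

Let $A$ be a Hopf algebra of order 24. Until the proof of Theorem 0.1, we assume that **neither $A$ nor $A^*$ has the Chevalley property**.

Let $K\subset A^*$ and $K'\subset A$ be the largest pointed Hopf subalgebras. They are proper and non-semisimple. By Proposition 2.1, each is one of the following:

- a *line*: of type (a), over a group of order 2, 4 or 6;
- the *plane* $\Lambda(x_1,x_2)\#k\mathbb Z/(2)$, whose indecomposable projective modules have dimension 4.

By Corollary 3.2, $p(\mathbf 1)$ is 2 if $K$ is a line and 4 if $K$ is the plane. Since $P$ is projective over $K'$, if $K'$ is the plane then so is $K$. The converse follows by symmetry.

**Lemma 5.1.** *Both $K$ and $K'$ are lines.*

*Proof.* Suppose that both are the plane, and write $\Gamma=\{\mathbf 1,\gamma\}$. Then $P$ restricts to the projective cover of the trivial $K'$-module. Consequently $\gamma$ is non-trivial on $K'$, and $D=\mathbf 1$. Also $K'$ acts faithfully on $P\oplus P(\gamma)$, so $K'\to K^*$ is bijective.

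The three-dimensional module $A\otimes_{K'}k$ is therefore $\mathbf 1\oplus X$, where $X$ has no one-dimensional factor. Thus $X$ is simple of dimension 2.

Both $A$ and $K'$ are unimodular, so $K'\subset A$ is a Frobenius extension [FMS]. Induction and coinduction agree, and $X|_{K'}$ has both a trivial submodule and a trivial quotient. By (F2) it is semisimple, whence $p(X)\ge8$. By (3.1), $X$ is the only simple module outside $\Gamma$.

So the Hopf ideal $I=(x_1,x_2)$ annihilates all simple modules. Moreover $P/IP=\mathbf 1$, so the trivial $A/I$-module is projective and $A/I$ is semisimple. Hence $I=\operatorname{rad}A$, contrary to our assumption. ∎

Write $K'=kG(A)\oplus x\,kG(A)$, where
$$\Delta(x)=x\otimes1+a\otimes x,\qquad ax=-xa,\qquad x^2=\mu(1-a^2).$$
Let $B$ be the Hopf subalgebra generated by $a$ and $x$.

The indecomposable projective $B$-modules are the two-dimensional modules induced from characters of $\langle a\rangle$. The element $x$ acts non-trivially on each of them. Conversely, a two-dimensional $B$-module on which $x$ acts non-trivially is projective.

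Applying this to $P$ gives $D(a)=-1$ and $P/(x)P=\mathbf 1$. Hence the Hopf algebra $A/(x)$ is semisimple.

**Lemma 5.2.**

1. *A simple module outside $\Gamma$ is either projective of dimension 2 or 4, or has dimension 2 and a projective cover of dimension 4.*
2. *The element $x$ annihilates every non-projective simple module.*
3. *There is a projective simple module.*
4. *On a projective simple module of dimension 2, $x^2$ is non-zero and $a^2$ is a scalar different from 1.*

*Proof.* (1) If $X$ is simple and not projective, then $P(X)=X\otimes P$, which has length 2. So the terms of the sum in (3.1) belong to $\{4,8,9,16,18\}$. Their total is 12, 16 or 20, which excludes 9 and 18.

(2) The indecomposable projectives are injective and have length at most 2. Hence every module is the direct sum of a projective module and a semisimple one.

Put $N=A\otimes_Bk$. The canonical map $N\to\mathbf 1$ does not lift to $P$, since $P|_B$ is indecomposable. So it is non-zero on the semisimple summand of $N$, and therefore it splits. Consequently every module $X$ is a summand of $N\otimes X\simeq A\otimes_BX$. In particular, $X$ is projective whenever $X|_B$ is.

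This proves the claim in dimension 2. In dimension 1 it follows from $ax=-xa$.

(3) Otherwise $(x)=\operatorname{rad}A$ by (2), and $A$ has the Chevalley property.

(4) Let $Q$ be such a module. The automorphism $S^2$ restricts to an inner automorphism of $B$. By (F3), $Q|_B$ is then isomorphic to its twist by $D$. If $x^2=0$ on $Q$, then $Q/xQ$ is one-dimensional, and twisting by $D$ changes the sign of $a$ on it. This is a contradiction. Finally, the two eigenvalues of $a$ on $Q$ are opposite, so $a^2$ is a scalar. ∎

**Lemma 5.3.** *One of the groups $G(A)$, $G(A^*)$ has order 6.*

*Proof.* Suppose that both have order at most 4.

*Assume first that there is a projective simple module of dimension 2.* By Lemma 5.2, $a$ has order 4 and $x^2=1-z$, where $z=a^2$. The involution $z$ acts by $-1$ on every such module, and by $1$ on every non-projective simple module. By (F1), its $(-1)$-eigenspace in the regular module has dimension 12.

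In view of (3.1), we must have $\Gamma=\{\mathbf 1,\gamma\}$, and there are two possibilities for the other simple modules.

*Case (i): one projective module $Q$ of dimension 2 and one of dimension 4.* Then $A=\bar A\times M_4(k)$, where $\bar A$ has dimension 8 and indecomposable projectives $P$, $P(\gamma)$, $Q$. These restrict to the three indecomposable projective $B$-modules. So $B\to\bar A$ is injective, and hence bijective. It follows that
$$\dim(A\otimes_Bk)\equiv1\pmod4.$$
But this dimension is 3.

*Case (ii): three projective modules of dimension 2 and one non-projective module $X$.* Let $Q,Q'$ be among the three. Then $Q\otimes Q'$ is projective and $z$ acts trivially on it. So it is a sum of copies of $P$, $P(\gamma)$ and $P(X)$. By duality, for fixed $Q$, each of $P$ and $P(\gamma)$ occurs for exactly one $Q'$, and only once. Thus $Q\otimes Q'\simeq P\oplus P(\gamma)$ for one choice of $Q'$, and $Q\otimes Q'\simeq P(X)$ for the other two.

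In particular $\gamma$ fixes all three modules. In the Grothendieck ring,
$$[Q][Q^*]=2+2\gamma,\qquad [P(X)]=2[X].$$
Choosing $Q'$ with $Q\otimes Q'\simeq P(X)$, we find
$$4[X][X^*]=[Q][Q'][Q'^*][Q^*]=4[Q][Q^*]=8+8\gamma.$$
So $\mathbf 1$ has multiplicity 2 in $X\otimes X^*$. But this module is annihilated by $x$, hence semisimple, and its space of invariants is one-dimensional. This is a contradiction.

*Thus neither $A$ nor, by symmetry, $A^*$ has a projective simple module of dimension 2.* By Lemma 5.2(3) and (3.1), both groups have order 4 and $A=K^*\times M_4(k)$. Let $Y$ be the four-dimensional simple module.

Suppose that an involution $w\in G(A)$ is trivial on every element of $\Gamma$. Then it acts trivially on $P$. Since $wxw^{-1}=\pm x$ and $xP\neq0$, the element $w$ commutes with $B$. Its $(-1)$-eigenspace in $Y$ is therefore a projective $B$-module, and has even dimension. On the other hand, freeness of $A$ over $\langle w\rangle$ requires this dimension to be $12/4=3$.

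Hence the pairing of $G(A)$ with $\Gamma$ is perfect. The modules $P(\gamma)$, $\gamma\in\Gamma$, then restrict to four non-isomorphic indecomposable projective $K'$-modules. Their sum is the regular module, so $K'\to K^*$ is bijective. As in Case (i), we obtain the contradiction
$$3=\dim(A\otimes_{K'}k)\equiv1\pmod4.\qquad∎$$

*Proof of Theorem 0.1.* If $A$ or $A^*$ has the Chevalley property, apply Proposition 2.1. Otherwise, by Lemma 5.3, we may assume that $|\Gamma|=6$.

The simple modules outside $\Gamma$ then contribute 12 to (3.1), so they have dimension 2. By (F1), none is fixed by an element of order 3. Hence there are exactly three of them, all projective, and they form one $\Gamma$-orbit with stabilizers of order 2.

Put $E=A^*$. Then $E=K\oplus E_1$, where $E_1$ is the sum of the three corresponding simple subcoalgebras. Clearly $KE_1=E_1K=E_1$. For any two of these modules $Q,Q'$, the projective module $Q\otimes Q'$ maps onto exactly two elements of $\Gamma$. By dimension, it is the sum of their projective covers. Hence $E_1E_1\subseteq K$, and we have a $\mathbb Z/(2)$-grading.

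Write $K=\mathcal A(k\Gamma,g,\chi,\mu')$, with skew-primitive generator $\xi$. The image of $K$ in $E/\operatorname{rad}E$ is the fixed algebra of an involution of a semisimple algebra, so it is semisimple. If $\xi^2=0$, then $\xi$ generates a nilpotent ideal of $K$, and so $\xi\in\operatorname{rad}E$. This is impossible: by Lemma 5.2(3), applied to $A^*$, there is a projective simple $E$-module, and $\xi$ acts non-trivially on it.

Thus $\mu'=1$, $\chi^2=\varepsilon$, and $g$ has order 6. That is, $K\simeq\mathbf r(3)$. Proposition 4.1 gives $E\simeq\mathbf e(3)$. ∎

*Proof of Corollary 0.3.* There are finitely many semisimple Hopf algebras of each order [St]. So type (a) is finite in each order, and type (b) is finite by 1.2. Theorem 0.1 then gives finiteness in order 24.

In every other order below 32, the known classifications, surveyed in [BG2], give finitely many Hopf algebras. For each of them, the coradical of the algebra or of its dual is a Hopf subalgebra. Infinite families of order 32 are constructed in [G]. ∎

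*Proof of Corollary 0.4.* For $\mathbf e(3)$, the module $P$ has dimension 2, and $u$ acts on its socle by $i$. So $D$ has order 4. For $\mathbf e(3)^*$, again $\dim P=2$, and $D=g^{\pm1}$ has order 6. Neither Hopf algebra has the Chevalley property.

These are invariants of the tensor category of modules, so they are preserved by twisting. By 1.1 and 1.2, they are not shared by any Hopf algebra of type (a) or (b). The duals of types (a) and (b) have the Chevalley property.

By Theorem 0.1, every twist of $\mathbf e(3)$ or $\mathbf e(3)^*$ is therefore isomorphic to the original. Since cocycle deformation is dual to twisting, this pair is closed under all three operations. ∎
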